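\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Claim}[Thm]{Claim}
\newtheorem{Fact}[Thm]{Fact}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}

\begin{document}

\title[Log K-stability]
{Testing log K-stability by counting and differentiating sections}
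\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Odaka and Sun on the log K-stability of log Calabi-Yau pairs and log canonical models, by counting weights on each component of the central fibre. We also prove its converse, that log K-semistable pairs are semi-log-canonical, without the minimal model program.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-stability was introduced by Tian \cite{Tia97} and Donaldson \cite{Don02} as an algebraic test for the existence of canonical K\"ahler metrics. Its logarithmic version \cite{Don11} plays the same role for metrics with cone angle $2\pi\beta$ along a divisor $D\subset X$.

Odaka and Sun \cite{OS15}, extending \cite{Od12}, \cite{Od13a}, \cite{Od13b}, \cite{OSa12}, related this notion to the singularities of the pair $(X,(1-\beta)D)$. Their central result is that semi-log-canonical Calabi-Yau pairs are log K-semistable, and that kawamata log terminal Calabi-Yau pairs and semi-log-canonical models are log K-stable. Conversely, log K-semistability forces semi-log-canonicity. These are Theorems 4.1 and 6.1 in the arXiv numbering. Our aim is to prove both by simpler means and in their original generality, so $X$ may be reducible or non-normal. Along the way we obtain the other two theorems of \cite{OS15}, the intersection formula and the alpha invariant criterion.

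For stability, the shortest earlier proofs we know are those of Boucksom, Hisamoto and Jonsson \cite{BHJ17} and of Dervan \cite{Der16}. They estimate intersection numbers on a blow up of $X\times\PP^1$ by inequalities of Hodge index type, and they characterize separately the test configurations of norm zero. We stay on the normalization of the given test configuration and write its invariant as a sum over the components of the central fibre. Each summand is a discrepancy plus a multiple of an average order of vanishing. Both the sign and the case of equality can be read off term by term.

For the converse, the proofs in \cite{Od13b}, \cite{OS15}, \cite{BHJ17} rest on the (semi-)log-canonical modifications of \cite{OX12}. These depend on the minimal model program and, for non-normal $X$, on Koll\'ar's gluing theory. We replace the former by a Jacobian determinant and a telescoping sum, and the latter by the blow up of an ideal with two local generators. Section \ref{sec.slc} takes more space than a deduction from \cite{OX12}, but its only substantial inputs are resolution of singularities and the three standard properties of the volume in Fact \ref{vol.facts}.

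Some comments on the origin of the ideas are in order. Section \ref{sec.frame} is the usual Riemann-Roch computation (cf.\ \cite{Wan12}, \cite{Od13a}, \cite{BHJ17}), included for completeness. Splitting the total weight over the components of the central fibre appears in Dervan's definition of the minimum norm \cite{Der16}, and our summands have the shape of the invariant of Fujita \cite{Fuj19} and Li \cite{Li17}. Proposition \ref{special} is a variant of the special Fujita approximation conjectured by Li \cite{Li21} and proved by Trusiani \cite{Tru26}; see also \cite[Appendix]{FHX26} for a singular setting. Trusiani already bounds discrepancies through Jacobians, and then uses asymptotic multiplier ideals, which our telescoping sum makes unnecessary. Finally, Boucksom and Jonsson \cite{BJ23} deduced log canonicity of a normal pair without the minimal model program from the a priori stronger hypothesis of divisorial semistability. Our last computation is in the spirit of their work and of \cite{DL23}.

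The ground field is $\mathbb{C}$. Line bundles are written additively, and pullbacks are usually omitted from the notation.

\section{Preliminary}

\subsection{Pairs and discrepancy}

We keep the standing assumptions of \cite{OS15}. Thus $X$ is a reduced projective scheme of pure dimension $n\geq1$ which is $S_2$, Gorenstein in codimension $1$ and $\Q$-Gorenstein, $D$ is an effective integral $\Q$-Cartier Weil divisor, $L$ is an ample line bundle, and $0\leq\beta\leq1$. Put
$$
\Delta:=(1-\beta)D,\qquad \kappa:=K_X+\Delta,\qquad \mu:=-(\kappa.L^{n-1})/(L^n).
$$
Let $\nu\colon X^\nu\to X$ be the normalization, $\fc$ the conductor ideal, and $C$ the divisor it defines on $X^\nu$. Then $\nu^*\kappa=K_{X^\nu}+B$ with $B:=C+\nu^*\Delta\geq0$.

If $\cO$ is a reduced Gorenstein local ring of dimension $1$ with finite normalization $\cO^\nu$, then $\cO/\fc={\rm Ext}^1(\cO^\nu/\cO,\cO)$. Duality therefore gives
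\begin{equation}\label{gor}
{\rm length}(\cO^\nu/\fc)=2\,{\rm length}(\cO^\nu/\cO)=2\,{\rm length}(\cO/\fc).
\end{equation}

For a prime divisor $F$ over $X^\nu$ let $A(F):=1+a(F;(X^\nu,B))$, where $a$ denotes the discrepancy \cite{KM98}.

\begin{Def}
The pair $(X,\Delta)$ is \textit{semi-log-canonical} (slc) if $A(F)\geq0$ for all $F$, and \textit{kawamata log terminal} (klt) if $A(F)>0$ for all $F$.
\end{Def}

\noindent
These are the usual notions. In the first case $C$ is reduced, so at a non-normal point of codimension $1$ the conductor is the maximal ideal, and the point is a node by (\ref{gor}). In the second case $C=0$, so $X$ is normal.

The following well-known observation takes the place of inversion of adjunction.

\begin{Lem}\label{product}
Let $(T,B_T)$ be a normal log canonical pair, and $E$ a prime divisor over $T\times\A^1_t$ with $\ord_E(t)>0$. Then $a(E;(T\times\A^1,B_T\times\A^1))\geq0$. The inequality is strict if the pair is klt and $E$ is not a component of $T\times\{0\}$.
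\end{Lem}

\begin{proof}
Let $(Y,B_Y)$ be a crepant log resolution. The divisor $B_Y\times\A^1+Y\times\{0\}$ has simple normal crossings and coefficients at most $1$. In the klt case only $Y\times\{0\}$ has coefficient $1$. So the discrepancy of $E$ for this boundary is $\geq-1$ (resp.\ $>-1$) by \cite[Corollary 2.31]{KM98}. Removing $Y\times\{0\}$ raises it by $\ord_E(t)\geq1$.
\end{proof}

\subsection{Volume}

This subsection is needed only in section \ref{sec.slc}. Let $W$ be smooth and projective of pure dimension $n+1$. If $W$ is disconnected, volumes are summed over the components and ``big" means big on each of them. For classes we write $P\leq P'$ if $P'-P$ is the class of an effective divisor. A product of nef classes does not decrease when a factor $P$ is replaced by a nef class $P'\geq P$.

\begin{Fact}\label{vol.facts}
{\rm (i) (Fujita, \cite[Theorem 11.4.4]{Laz04})} For a big $\Q$-divisor $Q$, $\vol(Q)$ is the supremum of $(P^{n+1})$ over ample $\Q$-divisors $P$ on birational models $W'\to W$ such that $Q-P$ is an effective $\Q$-divisor.

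{\rm (ii) (Siu, \cite[Theorem 2.2.15, Example 2.2.33]{Laz04})} For nef $\Q$-divisors $P$ and $N$, we have $\vol(P-N)\geq(P^{n+1})-(n+1)(N.P^n)$.

{\rm (iii) (\cite[Theorem A]{BFJ09})} The function $\vol$ is of class $C^1$ on the big cone.
\end{Fact}

Fix a big $\Q$-divisor $Q$ on $W$ and define a linear form on $N^1(W)_{\mathbb{R}}$ by
$$
\langle\gamma\rangle:=\frac{1}{n+1}\frac{d}{ds}\Big|_{s=0}\vol(Q+s\gamma).
$$
We say that nef $\Q$-divisors $P_j$ on birational models $W_j\to W$ \textit{approximate} $Q$ if $P_j\leq Q_j$ for some classes $Q_j\to Q$ on $W$, and $\liminf(P_j^{n+1})\geq\vol(Q)$. In that case $(P_j^{n+1})\to\vol(Q)$.

\begin{Lem}[{cf.\ \cite{BFJ09}}]\label{limit}
If the $P_j$ approximate $Q$, then $(\gamma.P_j^n)\to\langle\gamma\rangle$ for every class $\gamma$ on $W$. In particular $\langle\gamma\rangle=(\gamma.Q^n)$ if $Q$ is nef.
\end{Lem}

\begin{proof}
By linearity we may take $\gamma$ ample and rational. For rational $s$ we have
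$$
\vol(Q_j+s\gamma)\geq\vol(P_j+s\gamma)\geq(P_j^{n+1})+(n+1)s(\gamma.P_j^n),
$$
by the binomial formula if $s>0$ and by Fact \ref{vol.facts} (ii) if $s<0$. Let $j\to\infty$, and then let $s\to0$ from either side.
\end{proof}

\section{A formula for log Donaldson-Futaki invariants}\label{sec.frame}

In this section we recall the definition of log K-stability and express the invariant on the normalization of a test configuration.

A \textit{test configuration} is a flat projective $\Gm$-equivariant family $(\cX,\cL)$ over $\A^1_t$, with $\cL$ relatively ample, whose fibre over $1$ is $(X,rL)$. Replacing $L$ by $rL$, we take $r=1$. We always extend $(\cX,\cL)$ over $\PP^1$ so that it is the product $(X,L)\times(\PP^1\setminus\{0\})$ away from $0$, and we write $\Phi$ for the fibre over $\infty$. By flatness, $\cX$ is reduced and of pure dimension $n+1$. It is \textit{trivial} if the product structure of $\cX$ extends over $0$. Let $\cD\subset\cX$ be the closure of $D\times(\PP^1\setminus\{0\})$.

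The sections of $m\cL$ over $\A^1$ have a $\mathbb{C}[t]$-basis of the form $t^{-w_j}s_j$ with $s_j\in H^0(X,mL)$. For $m\gg0$ the $w_j$ are the weights on $H^0(\cX_0,m\cL)$, and the direct image of $m\cL$ on $\PP^1$ is $\bigoplus\cO(w_j)$. Hence the total weight is
\begin{equation}\label{weight}
w(m)=\chi(\cX,m\cL)-\chi(X,mL).
\end{equation}
Write $\chi(X,mL)=a_0m^n+a_1m^{n-1}+\cdots$ and $w(m)=b_0m^{n+1}+b_1m^n+\cdots$. Let $\tilde a_0m^{n-1}$ and $\tilde b_0m^n$ be the corresponding leading terms for $D$ and $\cD$.

\begin{Def}[{\cite{Don11}, \cite{OS15}}]
The \textit{log Donaldson-Futaki invariant} is
$$
\DF_\beta(\cX,\cL):=2(b_0a_1-b_1a_0)+(1-\beta)(a_0\tilde b_0-b_0\tilde a_0).
$$
We call $((X,D),L)$ \textit{log K-semistable} (resp.\ \textit{log K-stable}) with cone angle $2\pi\beta$ if $\DF_\beta\geq0$ (resp.\ $>0$) for all non-trivial $S_2$ test configurations.
\end{Def}

Let $W\to\PP^1$ be normal, projective and birational over $\PP^1$ to $X^\nu\times\PP^1$. Let $M$ be a $\Q$-line bundle on $W$ which is the pullback of $L$ on a general fibre. Denote by $\cB$ and $\cC$ the strict transforms of $B\times\PP^1$ and $C\times\PP^1$, and put
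$$
\Psi(W,M):=((K_{W/\PP^1}+\cB).M^n)+\frac{n\mu}{n+1}(M^{n+1}).
$$
This number is unchanged by birational pullback and by adding $\Phi$ to $M$. It is multiplied by $r^n$ when $L$ and $M$ are multiplied by $r$.

\begin{Thm}\label{formula}
Let $Z\geq0$ be the part of the $n$-cycle of the sheaf $\nu_*\cO_{\cX^\nu}/\cO_{\cX}$ which lies in the central fibre. Then
$$
\frac{(n!)^2}{(L^n)}\DF_\beta(\cX,\cL)=\Psi(\cX^\nu,\cL)+2(Z.\cL^n).
$$
\end{Thm}

\begin{proof}
For a line bundle $M$ on a normal projective variety $T$ of dimension $d$,
$$
\chi(T,mM)=\frac{(M^d)}{d!}m^d-\frac{(K_T.M^{d-1})}{2(d-1)!}m^{d-1}+O(m^{d-2}).
$$
This is Riemann-Roch on a resolution, as the higher direct images of its structure sheaf live in codimension at least $2$. Apply it to $X^\nu$ and $\cX^\nu$, and subtract the contributions of $\nu_*\cO/\cO$. By (\ref{gor}) the cycles of these sheaves are $\frac12\nu_*C$ and $\frac12\nu_*\cC+Z$. With (\ref{weight}) we get
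\begin{align*}
a_0&=\frac{(L^n)}{n!}, & a_1&=-\frac{(K_X.L^{n-1})}{2(n-1)!},\\
b_0&=\frac{(\cL^{n+1})}{(n+1)!}, & b_1&=-\frac{((K_{\cX^\nu/\PP^1}+\cC).\cL^n)+2(Z.\cL^n)}{2\,n!}.
\end{align*}
Likewise $\tilde a_0=(D.L^{n-1})/(n-1)!$ and $\tilde b_0=(\cD.\cL^n)/n!$. Substituting these values gives the formula.
\end{proof}

\begin{Rem}
The proof applies also when $\cL$ is only relatively semiample, since passing to the ample model changes $\chi(\cX,m\cL)$ by $O(m^{n-1})$. If $\cX$ is Gorenstein in codimension $1$, then (\ref{gor}) turns the right hand side into
$$
((K_{\cX/\PP^1}+(1-\beta)\cD).\cL^n)+\frac{n\mu}{n+1}(\cL^{n+1}).
$$
For the blow up of a flag ideal this is \cite[Theorem 3.7]{OS15}.
\end{Rem}

The $S_2$ condition enters through the next lemma. Part (i) is the partial normalization of \cite{Od13a}. Call a component of the central fibre of $\cX^\nu$ \textit{trivial} if it is the strict transform of a component of $X^\nu\times\{0\}$.

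\begin{Lem}\label{S2}
{\rm (i)} If $((X,D),L)$ is log K-semistable, then $\Psi(\cX^\nu,\cL)\geq0$ for every test configuration.

{\rm (ii)} If $\cX$ is $S_2$, $Z=0$, and all components of the central fibre of $\cX^\nu$ are trivial, then $\cX$ is trivial.
\end{Lem}

\begin{proof}
(i) Over $\A^1$, replace $\cO_\cX$ by $\cO':=\nu_*\cO_{\cX^\nu}\cap\cO_\cX[t^{-1}]$. This gives a test configuration with the same normalization. As $\nu_*\cO_{\cX^\nu}/\cO'$ has no $t$-torsion, we now have $Z=0$, and $\cO'/(t)$ embeds in $\nu_*\cO_{\cX^\nu}/(t)$. So the new central fibre has no embedded points, and the total space is $S_2$. Apply Theorem \ref{formula}.

(ii) We may assume $X$ connected. The map $\cX^\nu\dashrightarrow X^\nu\times\PP^1$ is an isomorphism in codimension $1$, and it takes $\cL$ to $L+c_i\Phi$ on the $i$-th component, for some integers $c_i$. Both bundles are relatively ample, so the map is an isomorphism. For $x$ in the $i$-th component of $X$, $c_i$ is the degree of $\cL$ on the closure of $\{x\}\times\Gm$. Hence all $c_i$ have the same value $c$. Since $\cX$ is $S_2$ and $Z=0$, a section of $m\cL$ over $\Gm$ extends across $\cX_0$ as soon as it extends on $\cX^\nu$. The section ring over $\A^1$ is therefore $\bigoplus_mt^{-cm}H^0(X,mL)[t]$.
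\end{proof}

\section{Log K-stability of Calabi-Yau and canonically polarized pairs}\label{sec.main}

In this section we prove \cite[Theorem 4.1]{OS15}, in the following form.

\begin{Thm}\label{main}
{\rm (i)} Suppose $K_X+\Delta\equiv0$. If $(X,\Delta)$ is slc (resp.\ klt), then $((X,D),L)$ is log K-semistable (resp.\ log K-stable) with cone angle $2\pi\beta$, for every polarization $L$.

{\rm (ii)} Suppose $K_X+\Delta\equiv\lambda L$ with $\lambda>0$. If $(X,\Delta)$ is slc, then $((X,D),L)$ is log K-stable with cone angle $2\pi\beta$.
\end{Thm}

Fix a test configuration. After passing to a multiple, $L$ is very ample and a basis $x_j=t^{-w_j}s_j$ of the sections of $\cL$ on $\cX^\nu|_{\A^1}$ embeds this space in $\PP^N\times\A^1$. Here $s_j\in H^0(X^\nu,L)$. For each component $E$ of its central fibre, put
$$
v_E:=\frac{\ord_E}{\ord_E(t)},\qquad d_E:=\ord_E(t)\,(E.\cL^n)>0.
$$
The projection $\cX^\nu\dashrightarrow X^\nu$ is defined in codimension $1$, so the product structure away from $0$ determines numbers $\delta_E$ and $\varphi_E$ with
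\begin{equation}\label{vertical}
K_{\cX^\nu/\PP^1}+\cB=\kappa+\sum_E\delta_E\ord_E(t)E,\qquad
\cL=L+\sum_E\varphi_E\ord_E(t)E.
\end{equation}
Thus $\delta_E\ord_E(t)$ is the discrepancy of $E$ over $(X^\nu\times\A^1,B\times\A^1)$. The order of $x_j$ along $E$, divided by $\ord_E(t)$, is
\begin{equation}\label{order}
v_E(s_j)+\varphi_E-w_j\geq0.
\end{equation}
Let $\bigoplus_mR_m$ be the homogeneous coordinate ring of $E\subset\PP^N$. The total weight of $R_m$ is eventually a polynomial of degree at most $n+1$. So we may define $S_E$ by
$$
(\mbox{mean weight of }R_m)=m(\varphi_E+S_E)+O(1).
$$

\begin{Claim}\label{positive}
We have $S_E\geq0$, and $S_E>0$ unless $E$ is trivial.
\end{Claim}

\begin{proof}
The domain $\bigoplus R_m$ is generated by those $x_j$ which do not vanish on $E$. For these, (\ref{order}) is an equality, so $w_j=\varphi_E+v_E(s_j)\geq\varphi_E$. Fix one of them. In the chain $R_m\supset x_jR_{m-1}\supset x_j^2R_{m-2}\supset\cdots$, all weights of $x_j^iR_{m-i}$ are at least $m\varphi_E+iv_E(s_j)$. So the total weight of $R_m$ is at least
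$$
m\varphi_E\dim R_m+v_E(s_j)\sum_{i=1}^m\dim R_{m-i},
$$
which gives $S_E\geq v_E(s_j)/(n+1)\geq0$.

If $S_E=0$, then all these coordinates have the same weight, so their ratios $x_i/x_j=s_i/s_j$ lie in the function field $K$ of a component of $X^\nu$. Some $n$ of the ratios are algebraically independent on $E$. Then $v_E$ is trivial on the field they generate, and so on its algebraic extension $K$. Hence $v_E$ is the $t$-adic valuation of $K(t)$.
\end{proof}

\begin{Claim}\label{sum}
If $\kappa\equiv\lambda L$ with $\lambda\in\mathbb{R}$, then
$$
\Psi(\cX^\nu,\cL)=\sum_Ed_E(\delta_E+\lambda S_E).
$$
\end{Claim}

\begin{proof}
The homogeneous coordinate ring of the central fibre has a $\Gm$-invariant graded prime filtration. In it the ring of $E$ occurs $\ord_E(t)$ times, up to shifts of degree and weight. The shifts and the factors of smaller dimension affect the total weight by $O(m^n)$. Comparing leading terms with (\ref{weight}) for $\cX^\nu$, we get
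\begin{equation}\label{additive}
(\cL^{n+1})=(n+1)\sum d_E(\varphi_E+S_E).
\end{equation}
By (\ref{vertical}) we also have
\begin{equation}\label{mixed}
(L.\cL^n)=(\cL^{n+1})-\sum d_E\varphi_E.
\end{equation}
Finally $\mu=-\lambda$, and $(\kappa.\cL^n)=\lambda(L.\cL^n)$ by the projection formula on the graph of $\cX^\nu\dashrightarrow X^\nu$. Therefore
$$
\Psi=\sum d_E\delta_E+\lambda\Big(\frac{(\cL^{n+1})}{n+1}-\sum d_E\varphi_E\Big)=\sum d_E(\delta_E+\lambda S_E).\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{formula} and Claim \ref{sum}, with $\lambda=0$ in case (i),
\begin{equation}\label{total}
\frac{(n!)^2}{(L^n)}\DF_\beta(\cX,\cL)=\sum_Ed_E(\delta_E+\lambda S_E)+2(Z.\cL^n).
\end{equation}
Every term is non-negative, by Lemma \ref{product} and Claim \ref{positive}. Suppose that $\cX$ is $S_2$ and the sum vanishes. Then $Z=0$. If the pair is klt, every $E$ is trivial because $\delta_E=0$. If $\lambda>0$, every $E$ is trivial because $S_E=0$. In either case $\cX$ is trivial by Lemma \ref{S2} (ii).
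\end{proof}

\section{Log K-stability and global log canonical thresholds}

The same identity gives the alpha invariant criterion. For an slc pair let $\alpha$ be its \textit{global log canonical threshold}, the largest number such that $(X,\Delta+\frac{\alpha}{m}H)$ is slc for all $m\geq1$ and $H\in|mL|$.

\begin{Thm}\label{alpha}
Suppose that $(X,\Delta)$ is slc and $K_X+\Delta\equiv-\mu L$ with $\mu\geq0$. If $\alpha>\frac{n}{n+1}\mu$ (resp.\ $\alpha\geq\frac{n}{n+1}\mu$), then $((X,D),L)$ is log K-stable (resp.\ log K-semistable) with cone angle $2\pi\beta$.
\end{Thm}

\noindent
The hypothesis is invariant under scaling $L$. For $L=-K_X$ and $D$ anti-canonical we have $\mu=\beta$, which gives \cite[Theorem 5.4]{OS15}. As in \cite{OSa12}, we test $\alpha$ on a section of highest weight.

\begin{proof}
If $\alpha=0$, then $\mu=0$ and Theorem \ref{main} applies. Let $\alpha>0$. The centre of any divisor over $X$ lies on a member of some $|mL|$, so the pair is klt and $X$ is normal. We estimate the sum (\ref{total}) on each component of $X$, so assume $X$ irreducible.

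Twisting $\cL$ by a multiple of the central fibre does not change $d_E$, $\delta_E$ or $S_E$. So we may assume $\max_jw_j=w_1=0$. Lemma \ref{product} for $(X,\Delta+\alpha\,{\rm div}(s_1))$ and (\ref{order}) give
$$
\delta_E\geq\alpha v_E(s_1)\geq-\alpha\varphi_E.
$$
For general $H\in|L|$, the closure of $H\times(\PP^1\setminus\{0\})$ represents $L$ on $\cX^\nu$. It is a test configuration for $H$ whose weights are all $\leq0$, so $(L.\cL^n)\leq0$ by (\ref{weight}). By (\ref{additive}) and (\ref{mixed}) this says $(n+1)\sum d_ES_E\leq-n\sum d_E\varphi_E$. Hence
$$
\sum d_E(\delta_E-\mu S_E)\geq\Big(\frac{n+1}{n}\alpha-\mu\Big)\sum d_ES_E.
$$
We conclude by (\ref{total}), Claim \ref{positive} and Lemma \ref{S2} (ii).
\end{proof}

\section{Log K-semistability and singularities}\label{sec.slc}

In this section we prove the converse statement, \cite[Theorem 6.1]{OS15}.

\begin{Thm}\label{slc}
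Suppose that $((X,D),L)$ is log K-semistable with cone angle $2\pi\beta$.

{\rm (i)} The pair $(X,\Delta)$ is slc.

{\rm (ii)} If $K_X+\Delta\equiv-\mu L$ with $\mu>0$, then $(X,\Delta)$ is klt. In particular $\beta>0$ if $D\neq0$.
\end{Thm}

We first pass to the normalization. By a \textit{semiample model} we mean a smooth projective $W$ with a $\Gm$-equivariant birational morphism to $X^\nu\times\PP^1$, together with a semiample $\Q$-line bundle $M=L+U$, where $U$ is an effective $\Q$-divisor supported on the central fibre $W_0$. All resolutions below are taken equivariantly.

\begin{Lem}\label{descent}
If $((X,D),L)$ is log K-semistable, then $\Psi(W,M)\geq0$ for every semiample model.
\end{Lem}

\begin{proof}
Blowing up, we may assume $\fc\cO_W=\cO(-\Sigma-\Sigma')$, where $\Sigma'$ is supported on $W_0$ and $\Sigma$ has no component in $W_0$. Adding $W_0$ to $U$, we may assume that $U\geq W_0$ and $M$ is big. Scaling, we may assume that $U$ is integral, $M$ is free, $L$ is very ample on $X$, and $\fc\otimes L$ is globally generated. Consider
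$$
V_k:=H^0(\fc\otimes L)\cdot H^0(W,kM)+H^0(X,(k+1)L)\ \subset\ H^0(W,L+kM).
$$
As $\fc$ is the conductor, $V_k$ is a $\Gm$-invariant subspace of $H^0(X,(k+1)L)[t^{-1}]$. Because of its second summand, it embeds $X\times(\PP^1\setminus\{0\})$ in $\PP(V_k)\times(\PP^1\setminus\{0\})$. The closure $\cX_k$ of the image is a test configuration for $X$ itself.

For $k\gg0$ the base ideal of $V_k$ on $W$ is
$$
\cO(-\Sigma')\cdot\big(\cO(-\Sigma)+\cO(-(kU-\Sigma'))\big),
$$
where $\Sigma$ and $kU-\Sigma'$ are effective and have no common component. Let $W'_k$ be its normalized blow up, and $(k+1)P_k$ the moving part of $V_k$ there. Then $W'_k$ maps birationally to $\cX_k^\nu$, and $(k+1)P_k$ is the pullback of $\cO(1)$. So $\Psi(W'_k,P_k)\geq0$ by Lemma \ref{S2} (i). Moreover $kM\leq(k+1)P_k\leq L+kM$, since $L-\Sigma-\Sigma'$ is free. Thus the $P_k$ approximate $M$.

The blow up of an ideal $(f,g)$, with $f,g$ coprime, is locally the hypersurface $\{fy=gx\}$ in $W\times\PP^1$. By adjunction its dualizing sheaf is $K_W$ plus the exceptional Cartier divisor. Here that divisor is at most the total transform of $\Sigma$ minus its strict transform. Normalizing only lowers the canonical divisor. Hence
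$$
K_{W'_k/\PP^1}+\cB_{W'_k}\leq K_{W/\PP^1}+\cB_W+(\Sigma-\cC_W).
$$
Letting $k\to\infty$, Lemma \ref{limit} gives $0\leq\Psi(W,M)+((\Sigma-\cC_W).M^n)$. The components of $\Sigma-\cC_W$ are exceptional over $X^\nu\times\PP^1$ and do not lie in $W_0$. The morphism given by $M$ factors through $X^\nu\times\PP^1$ away from $W_0$, so it contracts them, and the last term is zero.
\end{proof}

Now fix a prime divisor $F$ over $X^\nu$. By \cite[Lemma 2.45]{KM98} and Hironaka's theorem, $F$ is a smooth divisor on a resolution $Y\to X^\nu$ obtained by blowing up centres lying over a subset of codimension at least $2$. From here on, $W$ is the blow up of $Y\times\PP^1$ along $F\times\{0\}$, with exceptional divisor $G$. For a rational $\epsilon>0$ put
$$
Q:=L+\epsilon(\Phi-G),\qquad f(x):=(L^n)-\vol_Y(L-xF),\qquad I:=\int_0^\epsilon f(x)\,dx.
$$
The sections of $mQ$ are the sums $\sum_{i=0}^{\epsilon m}t^is_i$ with $s_i\in H^0(Y,mL-(\epsilon m-i)F)$. So $Q$ is big and
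\begin{equation}\label{volQ}
\vol(Q)=(n+1)\big(\epsilon(L^n)-I\big).
\end{equation}
Allowing poles along a prime divisor $R\neq G$ which is exceptional over $X^\nu\times\PP^1$ produces no new sections. Therefore
\begin{equation}\label{exc}
\langle R\rangle=0\quad\mbox{for every exceptional divisor $R$ not involving $G$}.
\end{equation}

We do not know that the section ring of $Q$ is finitely generated. The next proposition is our substitute.

\begin{Prop}[{cf.\ \cite[Theorem B]{Tru26}}]\label{special}
There are semiample models $(W_j,P_j)$ over $W$, for $j\geq1$, such that the $P_j$ approximate $Q$ and $(K_{W_j/W}.P_j^n)\to0$.
\end{Prop}

\begin{proof}
By the choice of $Y$ there is an ample divisor $H=a(L+\Phi)-cG-R$ on $W$, with integers $a\geq c>0$ and an effective $R$ as in (\ref{exc}).

Cover $W$ by finitely many charts with \'etale coordinates $z_0,\dots,z_n$ and with trivializations of $L$, $\Phi$ and $G$. Let $\sigma$ be a section of an integral combination $\Theta$ of these three bundles. Its derivative $\partial\sigma/\partial z_l$, taken in one chart, is a rational section of $\Theta$. In another chart it reads $\partial\sigma'/\partial z_l+\sigma'\,\partial\log g/\partial z_l$, where $\sigma'$ is regular and $g$ is a Laurent monomial in three fixed functions. So its poles are bounded by a divisor $T$ outside the first chart, independent of $\Theta$ and $\sigma$. Multiply $H$ (and $a,c,R$) by an integer so that $H$ and the finitely many $H-T$ are free. Then each such derivative becomes a regular section of $\Theta+H$ after multiplication by a section which does not vanish at a prescribed point of the chart.

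Fix $j$, let $m$ be sufficiently large and divisible, and put
$$
\Theta_k:=mQ+k(H+R)=p_kL+q_k\Phi-r_kG\qquad(0\leq k\leq m/j).
$$
Take a resolution $W_j\to W$ on which every $|\Theta_k|$ is the sum of a free part $M_k$ and a fixed part $\Lambda_k$. By Fact \ref{vol.facts} (i) we may assume
\begin{equation}\label{start}
(M_0^{n+1})\geq m^{n+1}(\vol(Q)-j^{-2}).
\end{equation}
As $q_k\geq r_k$, the space $t^{q_k}H^0(Y,p_kL)$ consists of sections of $\Theta_k$. So the divisor $q_kW_0-r_kG-\Lambda_k$ is effective, and $(W_j,M_k/p_k)$ is a semiample model. As $H$ is free, the divisor $\Gamma_k:=\Lambda_k+R-\Lambda_{k+1}$ is effective, and
$$
M_{k+1}=M_k+H+\Gamma_k.
$$

\begin{Claim}\label{jacobian}
$(K_{W_j/W}.M_k^n)\leq(n+1)(\Gamma_k.M_k^n)$.
\end{Claim}

It suffices to compare coefficients along each prime divisor $E$ which is exceptional over $W$ and has $(E.M_k^n)>0$. Put $e:=\ord_E\Lambda_k$. Then $e>0$, for otherwise $|\Theta_k|$ would be free at the generic point of the image of $E$ in $W$, and $M_k$ would contract $E$. General sections $\sigma_0,\dots,\sigma_n$ of $\Theta_k$ have order $e$ along $E$, and the ratios $\sigma_i/\sigma_0$ $(1\leq i\leq n)$ are algebraically independent on $E$. In a chart which meets the image of $E$, we have
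$$
\sigma_0^n\,d\sigma_0\wedge d\Big(\frac{\sigma_1}{\sigma_0}\Big)\wedge\dots\wedge d\Big(\frac{\sigma_n}{\sigma_0}\Big)
=\det\Big(\frac{\partial\sigma_i}{\partial z_l}\Big)\,dz_0\wedge\dots\wedge dz_n.
$$
As a form on $W_j$, the left side has order exactly $(n+1)e-1$ along $E$. Each entry of the determinant yields a section of $\Theta_k+H=\Theta_{k+1}-R$, so its order is at least $\ord_E(\Lambda_{k+1}-R)=e-\ord_E\Gamma_k$. Thus
$$
(n+1)e-1\geq(n+1)(e-\ord_E\Gamma_k)+\ord_EK_{W_j/W},
$$
which proves the claim.

Since $M_k$, $M_{k+1}$ and $H$ are nef and $\Gamma_k$ is effective, the claim gives
\begin{align*}
(M_{k+1}^{n+1})&\geq((M_k+H)^{n+1})+(\Gamma_k.(M_k+H)^n)\\
&\geq(M_k^{n+1})+(n+1)(H.M_k^n)+\frac{(K_{W_j/W}.M_k^n)}{n+1}.
\end{align*}
Sum over $0\leq k<m/j$, and use (\ref{start}) and $(M_{m/j}^{n+1})\leq\vol(\Theta_{m/j})$. For at least one $k$ we obtain
$$
\frac{1}{m^n}\Big((n+1)(H.M_k^n)+\frac{(K_{W_j/W}.M_k^n)}{n+1}\Big)
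\leq j\Big(\vol\Big(Q+\frac{H+R}{j}\Big)-\vol(Q)\Big)+\frac1j.
$$
For this $k$ put $P_j:=M_k/p_k$. As $j\to\infty$ we have $p_k/m\to1$ and $\Theta_k/p_k\to Q$, while $(M_k^{n+1})\geq(M_0^{n+1})$. So the $P_j$ approximate $Q$. The right hand side tends to $(n+1)\langle H\rangle$ by (\ref{exc}), and so does the first term on the left by Lemma \ref{limit}. The remaining term is non-negative, so it tends to zero.
\end{proof}

The function $f$ is continuous and non-decreasing, with $f(0)=0$. We need one more known property of it, which we prove by Okounkov's method of leading exponents.

\begin{Lem}\label{drop}
We have $f(x)>0$ for $x>0$.
\end{Lem}

\begin{proof}
Take coordinates $z_1,\dots,z_n$ on $Y$ at a point of $F$, with $F=\{z_1=0\}$. Attach to a section the lexicographically least exponent of its Taylor series; the first entry is its order along $F$. Each $z_i$ is a ratio of sections. So some $rL$ has sections $s_0,\dots,s_n$ such that $s_0$ has exponent $0$ and the exponents of the others are linearly independent. The monomials of degree $m$ in the $s_i$ have distinct exponents. A positive proportion of them have order less than $xrm$ along $F$, and these are linearly independent modulo the sections of order at least $xrm$.
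\end{proof}

\begin{proof}[Proof of Theorem \ref{slc}]
For a class $\eta$ on $X^\nu$ put
$$
\rho(\eta):=(\eta.(L+\epsilon\Phi)^n)-\langle\eta\rangle=n\epsilon(\eta.L^{n-1})-\langle\eta\rangle.
$$
By Fact \ref{vol.facts} (i), $Q$ is approximated by nef divisors $P\leq Q\leq L+\epsilon\Phi$. So Lemma \ref{limit} shows that $\rho(\eta)\geq0$ for nef $\eta$.

The $P_j$ of Proposition \ref{special} restrict to $L$ on a general fibre, so $\langle\Phi\rangle=(L^n)$. Differentiating (\ref{volQ}) in $\epsilon$ gives $\langle\Phi-G\rangle=(L^n)-f(\epsilon)$, and homogeneity gives $\langle Q\rangle=\vol(Q)$. Hence
$$
\langle G\rangle=f(\epsilon),\qquad\rho(L)=(n+1)I-\epsilon f(\epsilon).
$$
On $W$ we have $K_{W/\PP^1}+\cB=\kappa+A(F)G$ up to a divisor as in (\ref{exc}). On $W_j$ the strict transform of $\cB$ is at most its pullback. Lemma \ref{descent} therefore gives
$$
0\leq\Psi(W_j,P_j)\leq(K_{W_j/W}.P_j^n)+((K_{W/\PP^1}+\cB).P_j^n)+\frac{n\mu}{n+1}(P_j^{n+1}).
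$$
Let $j\to\infty$. By Proposition \ref{special}, Lemma \ref{limit} and (\ref{volQ}),
\begin{equation}\label{final}
0\leq A(F)f(\epsilon)+\langle\kappa\rangle+n\mu\big(\epsilon(L^n)-I\big)=A(F)f(\epsilon)-\rho(\kappa)-n\mu I.
\end{equation}

(i) Choose $c>0$ such that $\kappa+cL$ is nef. Since $0\leq I\leq\epsilon f(\epsilon)$, we have $-\rho(\kappa)\leq c\rho(L)\leq cn\epsilon f(\epsilon)$. Dividing (\ref{final}) by $f(\epsilon)$, which is positive by Lemma \ref{drop}, we get $A(F)\geq-n(c+|\mu|)\epsilon$. Letting $\epsilon\to0$ gives $A(F)\geq0$.

(ii) Here $\rho(\kappa)=-\mu\rho(L)$, so (\ref{final}) reads $A(F)f(\epsilon)\geq\mu(\epsilon f(\epsilon)-I)$. The right hand side is positive because $f$ is continuous and non-decreasing with $f(0)<f(\epsilon)$. Hence $A(F)>0$.
\end{proof}

\noindent
Theorems \ref{main} and \ref{slc} together yield \cite[Corollary 6.3]{OS15}.

\begin{Cor}
{\rm (i)} If $K_X+\Delta\equiv0$, then log K-semistability of $((X,D),L)$ with cone angle $2\pi\beta$ is equivalent to semi-log-canonicity of $(X,\Delta)$.

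{\rm (ii)} If $K_X+\Delta\equiv\lambda L$ with $\lambda>0$, then log K-stability, log K-semistability and semi-log-canonicity are all equivalent.
\end{Cor}

\end{document}
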